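\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hoopg}{\mathcal{HG}}
\newcommand{\loopg}{\mathcal{LG}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}

\newcommand{\Proof}{\par\smallskip\noindent{\it Proof: }}
\newcommand{\ProofP}[1]{\par\smallskip\noindent{\it Proof #1: }}
\newcommand{\QED}{\hfill QED\par\medskip}

\begin{document}

\title{Groups of rough loops and hoops}
\author{Claude}
\date{Autonomous unpublished manuscript}
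\maketitle

\begin{abstract}
Two closed curves define the same hoop when no connection with a given
structure group $G$ distinguishes their holonomies. For a non solvable $G$,
the curves with trivial holonomy are expected to be those that factor through
a tree. We study this question for rough loops of finite $p$-variation, whose
image may fill an open set. We prove that for every connected non solvable
$G$ the groups of loops and hoops coincide when $p<4$, a range that includes
Brownian regularity. For arbitrary $p$ we prove that a rough loop with trivial
holonomy factors through a tree together with its iterated integrals of order
at most three. Equality of the two groups for all $p$ is false for every Lie
group, and for $SU(2)$ it fails at $p=8$.
\end{abstract}

\section{Introduction}

In the loop representation of a gauge theory a connection is replaced by its
holonomies. A closed curve then matters only through its class in the group of
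hoops~\cite{AL}, and one would like to recognize that class from the curve
alone. Spallanzani~\cite{Sp} showed that for a connected non solvable
structure group two loops have the same holonomies only if they differ by
retraced segments. His theorem has to be read for piecewise smooth immersions
(see~\cite{Me,ABP}), since other curves may retrace an infinite tree.
Tlas~\cite{Tl} proved the corresponding statement, with infinite trees, for
$C^1$ loops and semisimple groups. Both proofs prescribe holonomies
independently on separate pieces of a one-dimensional image. The purpose of
this paper is to treat rough loops, for which no such pieces need exist.

Let $M$ be a connected smooth manifold, realized as a closed submanifold of
$\R^d$ with base point $o=0$. For a Lipschitz path $x:[0,1]\to\R^d$ let
$S_N(x)_t$ be the list of its iterated integrals over $[0,t]$ of order at most
$N$. This is a path in the free nilpotent group $G^N(\R^d)$, which carries the
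Carnot--Carath\'eodory metric. Given $p\ge1$, we say that Lipschitz paths
$x^n$ {\em approximate} a path $\bx$ in $G^{\lfloor p\rfloor}(\R^d)$ if
$S_{\lfloor p\rfloor}(x^n)\to\bx$ uniformly and with bounded $p$-variation.
Such limits are the weakly geometric $p$-rough paths~\cite{FV}; we omit the
words ``weakly geometric''. The first level $x$ of $\bx$ is its {\em trace}. A
{\em $p$-rough loop} in $M$ is a $p$-rough path approximated by loops in $M$
based at $o$. Its holonomies, line integrals and lifts $S_N(\bx)$ are the
limits of those of the $x^n$.

A path $f:[0,1]\to X$ is {\em tree-like} if $f=\psi\circ\phi$, where $\phi$ is
a closed path in an $\R$-tree and $\psi$ is continuous. The group of loops
$\loopg_p$ consists of the $p$-rough loops, with $\alpha$ and $\beta$
identified when $\alpha\beta^{-1}$ is tree-like as a path in
$G^{\lfloor p\rfloor}(\R^d)$. This is an equivalence relation by~\cite{BGLY}.
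Given a Lie group $G$, the group of hoops $\hoopg_p$ is obtained, as
in~\cite{Me}, by identifying loops that have the same holonomy for every
connection in every principal $G$-bundle over $M$. It is a quotient of
$\loopg_p$ (proposition~\ref{prop:easy}).

Our main results are the following.

\begin{teo}\label{teo:main}
Let $G$ be connected and non solvable, and let $1\le p<4$. A $p$-rough loop
has trivial holonomy for every connection in $M\times G$ if and only if it is
tree-like. Thus $\hoopg_p=\loopg_p$. For $M=\R^2$ the same holds for
$1\le p<5$.
\end{teo}

The range $p<4$ covers the regularity of Brownian motion, and of fractional
Brownian motion with Hurst index greater than $1/4$. For simply connected $G$
any one bundle can replace $M\times G$ (proposition~\ref{prop:bundle}). No
solvable group has the stated property when $\dim M\ge2$, because a suitable
iterated commutator of two independent loops has trivial holonomy~\cite{Sp}.

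Theorem~\ref{teo:main} follows from a result with no restriction on $p$.

\begin{teo}\label{teo:allp}
Let $G$ be connected and non solvable, let $1\le p<\infty$, and let $\bx$ be a
$p$-rough loop with trivial holonomy for every connection in $M\times G$. Then
for any smooth one-forms $\omega_1,\ldots,\omega_k$ the path
\[
   t\mapsto\Big(\int_0^t\omega_1(d\bx),\ldots,\int_0^t\omega_k(d\bx)\Big)
\]
is tree-like. In particular the trace $x$ and the lift $S_3(\bx)$ are
tree-like. For $M=\R^2$ so is $S_4(\bx)$.
\end{teo}

\begin{cor}\label{cor:simple}
Let $G$ be connected and non solvable and $p$ arbitrary. Suppose that two
$p$-rough paths in $M$ with common endpoints have injective traces and the same
parallel transport for every connection in $M\times G$. Then their traces
differ by a reparameterization.
\end{cor}

The core of the paper concerns constant connections with values in the span of
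\[
   H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
   J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

\begin{teo}\label{teo:const}
Let $1\le p<\infty$ and let $\by$ be a $p$-rough path in $\R^k$. If the
parallel transport along $\by$ of $\sum_j(\lambda_jH+\xi_jJ)\,dy^j$ is the
identity for all $\lambda,\xi\in\C^k$, then the trace of $\by$ is tree-like.
\end{teo}

It is natural to ask whether $\hoopg_p=\loopg_p$ for all $p$. The answer is
negative for every group.

\begin{teo}\label{teo:fail}
Let $\dim M\ge2$. Then $\hoopg_p\ne\loopg_p$ in each of the following cases.
\begin{enumerate}
\item $G$ is any Lie group of dimension $n$ and $p\ge(n+2)(n+5)/2$.
\item The Lie algebra of $G$ is $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\R)$,
      and either $p\ge9$, or $p\ge8$ and $\dim M\ge3$.
\end{enumerate}
\end{teo}

We have not found the exact threshold. For $SU(2)$ and $\dim M\ge3$ the
equality of the two groups is left open when $4\le p<8$.

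If the group is allowed to vary, the problem is that of uniqueness for the
signature, the sequence of all iterated integrals. It was solved by Hambly and
Lyons~\cite{HL} for rectifiable paths and by Boedihardjo, Geng, Lyons and
Yang~\cite{BGLY} for rough paths; see also~\cite{STT}. The signature records
the holonomies in nilpotent groups of unbounded step, so these results do not
apply to a fixed group. Polynomial identities are an obstruction, as in the
work of Chevyrev and Lyons~\cite{CL}. Hyperbolic and $SL_2$ developments of
paths are used in~\cite{HL,BG}, and developments near a Cartan subalgebra
in~\cite{BGW}. We also use the classical tree of $SL_2$ over a valued
field~\cite{MS}. What we add is a family of valuations, obtained from the
theorem of supports for convolutions, whose trees vary continuously along a
rough path, and a lemma that compares these trees.

Section~\ref{sec:rough} collects the facts on rough paths that we need.
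Sections~\ref{sec:const} and~\ref{sec:top} prove theorem~\ref{teo:const},
section~\ref{sec:loops} deduces the results on hoops, and
section~\ref{sec:ident} contains the counterexamples.

\section{Holonomy along rough paths}\label{sec:rough}

We use the following standard facts (\cite{Ly}, and chapters 5 and 8--10
of~\cite{FV}). Let $\bx$ be a $p$-rough path, and let $w(s,t)=w(t,s)$ be the
$p$-th power of its $p$-variation on $[s,t]$. The function $w$ is continuous,
superadditive and zero on the diagonal, and $|x_t-x_s|^p\le w(s,t)$.

\begin{itemize}
\item[(R1)] The iterated integrals $S^n_{s,t}$ of any approximating sequence
  converge, for every order $n$, and the limits satisfy
  $|S^n_{s,t}|\le C^nw(s,t)^{n/p}/\Gamma(1+n/p)$.
\item[(R2)] If $x^n$ approximate $\bx$, the solutions of
  $dz=\sum V_i(z)\,dx^{n,i}$ converge uniformly to a limit that depends only
  on $\bx$. Here the $V_i$ are linear, or smooth with compact support. The
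  integrals along $x^n$ of smooth one-forms $\omega_1,\ldots,\omega_k$
  approximate a $p$-rough path in $\R^k$.
\item[(R3)] Take partitions $\{u_j\}$ with mesh tending to zero, and join each
  $\bx_{u_j}$ to $\bx_{u_{j+1}}$ by any minimizing geodesic. The traces of the
  resulting paths approximate $\bx$.
\item[(R4)] The increment $z_t-z_s$ of the limit in (R2) equals
  \[
     \sum_{n=1}^{\lfloor p\rfloor}\ \sum_{i_1,\ldots,i_n}
       (V_{i_1}\cdots V_{i_n}\mathrm{id})(z_s)\,S^{i_1\ldots i_n}_{s,t}
       +O\big(w(s,t)^{(\lfloor p\rfloor+1)/p}\big).
  \]
\end{itemize}

In a trivialization a connection is a one-form $\theta$ with values in the Lie
algebra $\fg$. We use the convention that parallel transport solves
$dg=g\,\theta(dx)$. Applying (R2) in charts on short time intervals defines
parallel transport along $\bx$ in any bundle. It depends only on the
connection near the trace.

The next proof is the approximation by finite trees used in~\cite{BGLY}.

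\begin{prop}\label{prop:easy}
A tree-like rough loop has trivial holonomy for every connection in every
principal bundle.
\end{prop}

\Proof
Pull the bundle and the connection back to a tubular neighborhood of $M$.
Write $\bx=\psi\circ\phi$. For a partition $\{t_i\}$, the points $\phi(t_i)$
span a finite tree, whose vertices we take to be these points and the branch
points. On $[t_i,t_{i+1}]$ the path $\phi$ visits the vertices of the arc from
$\phi(t_i)$ to $\phi(t_{i+1})$, and the first visits occur in order. Add these
times to the partition. Then consecutive times are sent to equal or adjacent
vertices.

For each edge choose one minimizing geodesic between the $\psi$-images of its
ends, and use it in both directions. The path given by (R3) is the image of a
closed walk in a finite tree. It therefore reduces to a constant by canceling
retraced segments, and it has trivial holonomy. Now let the mesh tend to zero.
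\QED

\section{Constant connections}\label{sec:const}

In this section and the next, $\by$ is a $p$-rough path in $\R^k$ with trace
$y$ and control $w$. We write $\lambda x=\sum\lambda_jx_j$. Let
$F_{s,t}(\lambda,\xi)\in SL_2(\C)$ be the parallel transport from time $s$ to
time $t$ of $\sum_j(\lambda_jH+\xi_jJ)\,dy^j$, and put
$F_{t,s}=F_{s,t}^{-1}$. Then $F_{s,t}F_{t,u}=F_{s,u}$ for all $s,t,u$.

For $s\le t$ the matrix $F_{s,t}$ is obtained by substituting
$\lambda_jH+\xi_jJ$ for the $j$-th basis vector in the series
$\sum_nS^n_{s,t}$. By (R1) it is entire in $(\lambda,\xi)$, and there is
$C_0\ge1$ such that
\begin{equation}\label{eq:small}
   \|F_{s,t}(\lambda,\xi)\|\le C_0
   \quad\text{if } (1+|\lambda|)^pw(s,t)\le1 \text{ and } \max_j|\xi_j|\le1.
\end{equation}
The following identities hold for Lipschitz paths, and so also for $\by$:
\begin{align}
   F_{s,t}(\lambda,\tau\lambda)&=\exp\big(\lambda(y_t-y_s)\,(H+\tau J)\big)
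      \qquad(\tau\in\C),\label{eq:abelian}\\
   F_{s,t}(-\lambda,\xi)&=JF_{s,t}(\lambda,\xi)J.\label{eq:sym}
\end{align}
Expand $F_{s,t}=\sum_\nu F^\nu_{s,t}(\lambda)\xi^\nu$ over multi-indices
$\nu$. By (\ref{eq:abelian}), $F^0_{s,t}=e^{\lambda(y_t-y_s)H}$.

Suppose that $f(\lambda)=\langle T,e^{\lambda x}\rangle$ for a compactly
supported distribution $T$ on $\R^k$. We then say that $f$ has {\em spectrum}
$\spec f=\operatorname{supp}T$. We need two classical theorems
\cite[theorems 7.3.1 and 4.3.3]{Ho}. By the Paley--Wiener--Schwartz theorem,
an entire function bounded by
$C(1+|\lambda|)^Ne^{r|\operatorname{Re}\lambda|}$ has spectrum in the closed
ball of radius $r$ about $0$. By the Titchmarsh--Lions theorem of supports,
the convex hull of $\spec(fg)$ is the sum of the convex hulls of $\spec f$ and
$\spec g$.

\begin{lem}\label{lem:spectrum}
The entries of $F^\nu_{s,t}$ have spectrum in the ball of radius
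\[
   r=(|\nu|+1)^{1-1/p}\,w(s,t)^{1/p}.
\]
\end{lem}

\Proof
Inversion in $SL_2$ only permutes entries and changes signs, so we may assume
$s\le t$. Put $m=|\nu|$ and fix $\lambda$. Divide $[s,t]$ into
$n\le1+(1+|\lambda|)^pw(s,t)$ intervals $I_j$ with
$(1+|\lambda|)^pw(I_j)\le1$. By (\ref{eq:small}) and Cauchy's estimates, every
coefficient $F^\mu_{I_j}(\lambda)$ has norm at most $C_0$. We have
\[
   F^\nu_{s,t}=\sum_{\nu_1+\cdots+\nu_n=\nu}F^{\nu_1}_{I_1}\cdots F^{\nu_n}_{I_n},
\]
a sum of at most $n^m$ terms. In each term at most $m$ factors have
$\nu_j\ne0$. The other factors form at most $m+1$ runs, and the product over a
run covering $[u,u']$ is $e^{\lambda(y_{u'}-y_u)H}$. These intervals do not
overlap, so H\"older's inequality gives $\sum|y_{u'}-y_u|\le r$. Hence
\[
   \|F^\nu_{s,t}(\lambda)\|\le(nC_0)^m\,e^{r|\operatorname{Re}\lambda|}.
\]
Since $n$ is bounded by a polynomial in $|\lambda|$, the
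Paley--Wiener--Schwartz theorem applies.
\QED

Let $\cR$ be the set of formal series $f=\sum f_\nu(\lambda)\xi^\nu$ with the
following property: for each $\epsilon>0$ there is $C$ such that every $f_\nu$
has spectrum in the ball of radius $C+\epsilon|\nu|$. This is a commutative
ring, and by the lemma $F_{s,t}\in SL_2(\cR)$. For $\ell\in\R^k$ and
$\sigma>0$ define
\[
   v_{\ell,\sigma}(f)=\sup\{\ell x-\sigma|\nu| : x\in\spec f_\nu\},
   \qquad v_{\ell,\sigma}(0)=-\infty.
\]
For $f\ne0$ this is finite, and it is attained for finitely many $\nu$. For a
matrix, $v_{\ell,\sigma}$ denotes the maximum over the entries.

\begin{lem}\label{lem:val}
The function $v=v_{\ell,\sigma}$ satisfies $v(fg)=v(f)+v(g)$ and
$v(f+g)\le\max(v(f),v(g))$, with equality when $v(f)\ne v(g)$.
\end{lem}

\Proof
The statements on sums are immediate. The theorem of supports gives the
product rule for single terms $f_\nu\xi^\nu$, and so $v(fg)\le v(f)+v(g)$. For
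the reverse inequality we argue as in Gauss's lemma. Let $\nu$ and $\nu'$ be
the lexicographically first indices attaining $v(f)$ and $v(g)$. Every product
$f_\mu g_{\mu'}$ in the coefficient of $\xi^{\nu+\nu'}$, other than
$f_\nu g_{\nu'}$, has $\mu<\nu$ or $\mu'<\nu'$. It therefore contributes a
value smaller than $v(f)+v(g)$, and that coefficient attains $v(f)+v(g)$.
\QED

Write $F_{s,t}=e^{\lambda(y_t-y_s)H}+E_{s,t}$ and $\delta=w(s,t)^{1/p}$. If
$|\ell|\delta\le\sigma$, lemma~\ref{lem:spectrum} gives
\begin{equation}\label{eq:short}
   v_{\ell,\sigma}(E_{s,t})\le\max_{m\ge1}\big((m+1)|\ell|\delta-\sigma m\big)
      =2|\ell|\delta-\sigma.
\end{equation}

\begin{lem}\label{lem:metric}
The function $D_{\ell,\sigma}(s,t)=v_{\ell,\sigma}(F_{s,t})$ is a continuous
pseudometric on $[0,1]$. It is non increasing in $\sigma$, it satisfies
\[
   D_{\ell,\sigma}(s,t)=D_{-\ell,\sigma}(s,t)\ge|\ell(y_t-y_s)|,
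\]
and, writing $D_{ij}=D_{\ell,\sigma}(t_i,t_j)$, it satisfies the four point
condition
\[
   D_{12}+D_{34}\le\max(D_{13}+D_{24},\,D_{14}+D_{23}).
\]
\end{lem}

\Proof
The lower bound comes from the term $\nu=0$, and the symmetry in $\ell$ from
(\ref{eq:sym}). Monotonicity in $\sigma$ is clear. Symmetry in $(s,t)$ follows
from the formula for the inverse in $SL_2$, and the triangle inequality from
$F_{s,u}=F_{s,t}F_{t,u}$. By (\ref{eq:short}),
$D_{\ell,\sigma}(s,t)\le|\ell|\,w(s,t)^{1/p}$ when $s$ and $t$ are close. This
gives continuity.

Up to sign, the entries of $F_{s,t}=F_{0,s}^{-1}F_{0,t}$ are the determinants
$[u,u']$ formed from a column $u$ of $F_{0,s}$ and a column $u'$ of $F_{0,t}$.
Choose columns $u_i$ of $F_{0,t_i}$ such that $[u_1,u_2]$ attains $D_{12}$ and
$[u_3,u_4]$ attains $D_{34}$. The four point condition follows by applying
lemma~\ref{lem:val} to the identity
\[
   [u_1,u_2][u_3,u_4]=[u_1,u_3][u_2,u_4]-[u_1,u_4][u_2,u_3].
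\]
\QED

Each $D_{\ell,\sigma}$ thus defines a tree through which the single coordinate
$\ell y$ factors. It remains to compare the trees for different $\ell$.

\begin{defi}
We write $s\sim_\ell t$ if $D_{\ell,\sigma}(s,t)=0$ for all $\sigma>0$. We
write $s\approx t$ if $s\sim_\ell t$ for all $\ell\in\R^k$.
\end{defi}

Both are closed equivalence relations, and $s\approx t$ implies $y_s=y_t$. If
$s\sim_\ell t$ then $\ell y_s=\ell y_t$, and we call this number the
{\em level} of the pair. In that case, letting $\sigma\to0$ for both $\ell$
and $-\ell$, we see that all entries of all $F^\nu_{s,t}$ have spectrum in
$\{\ell x=0\}$. Consequently
\begin{equation}\label{eq:shift}
   v_{\ell'+\ell,\sigma}(f)=v_{\ell',\sigma}(f)
   \quad\text{for all $\ell'$, $\sigma$ and every entry $f$ of $F_{s,t}$.}
\end{equation}

The next lemma is the main step of the paper.

\begin{lem}\label{lem:key}
Suppose that $s_n\sim_\ell t_n$, that $s_n\to s$ and $t_n\to t$, and that
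$\ell y_{s_n}\ne\ell y_s$ for all $n$. Then $s\approx t$.
\end{lem}

\Proof
We have $s\sim_\ell t$ because the relation is closed.

{\em Step 1: $y_s=y_t$.} Let $b^j_{u,u'}(\lambda)$ be the coefficient of
$\xi_j$ in the upper right entry of $F_{u,u'}$. Since $F^0$ is diagonal,
multiplicativity gives
\[
   b^j_{u,u''}=e^{\lambda(y_{u'}-y_u)}\,b^j_{u',u''}
              +b^j_{u,u'}\,e^{-\lambda(y_{u''}-y_{u'})}.
\]
Hence $\beta^j_{u,u'}=e^{\lambda(y_u+y_{u'})}b^j_{u,u'}$ is additive, and
\[
   \beta^j_{s,t}=\beta^j_{s,s_n}+\beta^j_{s_n,t_n}+\beta^j_{t_n,t}.
\]
The spectra of $\beta^j_{s,t}$ and $\beta^j_{s_n,t_n}$ lie in the disjoint
hyperplanes $\ell x=2\ell y_s$ and $\ell x=2\ell y_{s_n}$. By
lemma~\ref{lem:spectrum}, the spectra of the other two terms lie in balls that
shrink to $2y_s$ and $2y_t$. Therefore $\beta^j_{s,t}$ is the transform of a
distribution $B^j$ supported in $\{2y_s,2y_t\}$.

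Differentiating (\ref{eq:abelian}) at $\tau=0$ gives
$\sum_j\lambda_jb^j_{s,t}=\sinh\lambda(y_t-y_s)$. After multiplication by
$e^{\lambda(y_s+y_t)}$ this says that
\[
   \sum_j\langle B^j,\partial_j\varphi\rangle
      =\tfrac12\big(\varphi(2y_t)-\varphi(2y_s)\big)
\]
for exponentials $\varphi$, and hence for all smooth $\varphi$. If
$y_s\ne y_t$, we get a contradiction by taking $\varphi=0$ near $2y_s$ and
$\varphi=1$ near $2y_t$.

{\em Step 2: the off-diagonal entries are small.} Fix $\ell'$ and $\sigma$.
Write $F_{s,t}=(f_{ij})$ and $\Delta(\sigma)=D_{\ell',\sigma}(s,t)$. We claim
that
\begin{equation}\label{eq:offdiag}
   v_{\ell',\sigma}(f_{12}),\ v_{\ell',\sigma}(f_{21})\le\Delta(\sigma)-\sigma.
\end{equation}
Let $v$ be either of $v_{\ell',\sigma}$ and $v_{\ell'+\ell,\sigma}$. By
(\ref{eq:shift}) the numbers $v(f_{ij})$ are the same for both choices. From
$F_{s_n,t_n}=F_{s_n,s}F_{s,t}F_{t,t_n}$ and (\ref{eq:short}) we obtain
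\[
   F_{s_n,t_n}=e^{\lambda(y_s-y_{s_n})H}\,F_{s,t}\,e^{\lambda(y_{t_n}-y_t)H}+R_n,
   \qquad \limsup_n v(R_n)\le\Delta(\sigma)-\sigma.
\]
The upper right entry of the first term is $e^{\lambda z_n}f_{12}$, where
\[
   z_n=y_s+y_t-y_{s_n}-y_{t_n}\to0,\qquad
   \ell z_n=2(\ell y_s-\ell y_{s_n})\ne0.
\]
Suppose that $v(f_{12})>\Delta(\sigma)-\sigma$. For large $n$ this entry
dominates $R_n$ in both valuations. So the upper right entry $g_n$ of
$F_{s_n,t_n}$ satisfies
\[
   v_{\ell',\sigma}(g_n)=v(f_{12})+\ell'z_n,\qquad
   v_{\ell'+\ell,\sigma}(g_n)=v(f_{12})+\ell'z_n+\ell z_n.
\]
The left sides are equal by (\ref{eq:shift}), because $s_n\sim_\ell t_n$. This
contradicts $\ell z_n\ne0$. The same argument, with $-z_n$ in place of $z_n$,
applies to $f_{21}$.

{\em Step 3: $\Delta$ vanishes.} Suppose that $\Delta(\sigma)<\sigma$, and let
$v=v_{\ell',\sigma}$. By (\ref{eq:offdiag}), $v(f_{12})$ and $v(f_{21})$ are
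negative, so
\[
   v(f_{11})+v(f_{22})=v(1+f_{12}f_{21})=0.
\]
By step 1 the terms $\nu=0$ of $f_{11}$ and $f_{22}$ are equal to $1$. Thus
$v(f_{11})$ and $v(f_{22})$ are non negative, and both must vanish. It follows
that $\Delta(\sigma)=0$. We have shown that
\[
   \{\sigma>0:\Delta(\sigma)<\sigma\}=\{\sigma>0:\Delta(\sigma)=0\}.
\]
The function $\Delta$ is finite and convex on $(0,\infty)$, hence continuous,
so this set is open and closed. It contains all large $\sigma$ because
$\Delta$ is non increasing. Thus $\Delta\equiv0$. Since $\ell'$ was arbitrary,
$s\approx t$.
\QED

\begin{cor}\label{cor:countable}
For each $\ell$ there is a countable set $Z_\ell\subset\R$ such that
$s\sim_\ell t$ and $\ell y_s\notin Z_\ell$ imply $s\approx t$.
\end{cor}

\Proof
By lemma~\ref{lem:key} the level is locally constant on the set of pairs with
$s\sim_\ell t$ and $s\not\approx t$. A locally constant function on a subset
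of $[0,1]^2$ takes countably many values.
\QED

\section{Topology of the quotient}\label{sec:top}

Let $K$ be the quotient of $[0,1]$ by the closed relation $\approx$. It is
compact and metrizable. The trace $y$ and all the $D_{\ell,\sigma}$ descend
continuously to $K$, and we keep the same names for them.

We use three facts from topology.
\begin{itemize}
\item[(T1)] A metric space satisfying the four point condition embeds
  isometrically in an $\R$-tree~\cite{Dr}.
\item[(T2)] The map $y$ factors as $K\xrightarrow{\pi}T\xrightarrow{\psi}\R^k$,
  with $T$ compact and metrizable. Here $\pi$ is a continuous surjection under
  which preimages of continua are continua, and $\psi$ is continuous with
  totally disconnected fibers. This is the monotone--light factorization
  \cite[chapter XIII]{Na}.
\item[(T3)] A locally connected metrizable continuum with no simple closed
  curve is homeomorphic to an $\R$-tree~\cite{MO}.
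\end{itemize}

\begin{prop}\label{prop:tree}
The space $T$ is homeomorphic to an $\R$-tree.
\end{prop}

\Proof
As a continuous image of $[0,1]$, $T$ is a locally connected continuum.
Suppose that it contains a simple closed curve $\Gamma$. The map $\psi$ is not
constant on $\Gamma$, so there are $\ell\in\R^k$ and $P,Q\in\Gamma$ with
$\ell\psi(P)<\ell\psi(Q)$. Choose $c\notin Z_\ell$ strictly between these two
numbers. Let $\Gamma_1$ and $\Gamma_2$ be the two arcs of $\Gamma$ from $P$ to
$Q$, and let $C_i=\pi^{-1}(\Gamma_i)$. These are continua with
$C_1\cap C_2=\pi^{-1}\{P,Q\}$. Fix $\hat P\in\pi^{-1}(P)$ and
$\hat Q\in\pi^{-1}(Q)$.

For $\sigma>0$ consider the compact set
\[
   W_\sigma=\{(a_1,a_2)\in C_1\times C_2 :
       D_{\ell,\sigma}(a_1,a_2)=0,\ \ell y(a_1)=c\}.
\]
We show that it is not empty. By lemma~\ref{lem:metric} and (T1), the metric
quotient of $(K,D_{\ell,\sigma})$ is a subset of an $\R$-tree, and $\ell y$ is
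a $1$-Lipschitz function on it. The images of $C_1$ and $C_2$ are connected,
so both contain the arc joining the images of $\hat P$ and $\hat Q$. At some
point of this arc $\ell y=c$. Preimages of that point in $C_1$ and $C_2$ form
an element of $W_\sigma$.

The sets $W_\sigma$ decrease as $\sigma$ decreases, so they have a common
element $(a_1,a_2)$. It is represented by times $s\sim_\ell t$ of level $c$.
Corollary~\ref{cor:countable} gives $s\approx t$, that is,
$a_1=a_2\in C_1\cap C_2$. But $\ell y$ does not take the value $c$ on
$C_1\cap C_2$. Hence $T$ contains no simple closed curve, and (T3) applies.
\QED

\ProofP{of~\ref{teo:const}}
Let $\phi:[0,1]\to K\to T$ be the natural map, so that $y=\psi\circ\phi$. The
hypothesis says that $F_{0,1}=I$. Then $0\approx1$, so $\phi$ is a closed path
in the tree $T$.
\QED

\section{Rough loops}\label{sec:loops}

We now return to loops in $M$.

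\ProofP{of~\ref{teo:allp}}
The Lie algebra $\fg$ is not solvable, so it has a nonzero semisimple Levi
subalgebra. This contains a subalgebra $\fs$ isomorphic to $\mathfrak{su}(2)$
if it is compact, and to $\mathfrak{sl}_2(\R)$ otherwise. We regard $\fs$ also
as a real form of $\mathfrak{sl}_2(\C)$.

Let $\by$ be the $p$-rough path in $\R^k$ obtained by integrating
$\omega_1,\ldots,\omega_k$ along $\bx$. For $X\in\mathfrak{sl}_2(\C)^k$ let
$U(X)\in SL_2(\C)$ be the parallel transport of $\sum X_j\,dy^j$ along $\by$.
It is an entire function of $X$.

Let $X\in\fs^k$. The adjoint action of $U(X)$ on $\fs$ coincides with the
adjoint action on $\fs$ of the $G$-holonomy of $\sum X_j\omega_j$ along $\bx$.
Indeed, along Lipschitz approximations both solve the same linear equation,
and we pass to the limit by (R2). The holonomy is trivial, so $U(X)=\pm I$.
By continuity $U=I$ on $\fs^k$. Since $\fs^k$ is a real form of
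$\mathfrak{sl}_2(\C)^k$, the entire function $U$ is identically $I$.
Theorem~\ref{teo:const} now shows that the trace $y$ is tree-like.

For the last assertions take the forms $dx^i$, $x^i\,dx^j$ and
$x^ix^j\,dx^l$. Their integrals over $[0,t]$ are the coordinates
\[
   S^i,\qquad S^{ij},\qquad S^{ijl}+S^{jil}
\]
of $S_3(\bx)_t$. We claim that these coordinates separate the points of
$G^3(\R^d)$. Two group elements that agree in degrees one and two differ in
degree three by a homogeneous Lie polynomial $P$. Expanding $[a,[b,c]]$ shows
that $P^{ijl}=P^{lji}$. If the coordinates agree, then also
$P^{ijl}=-P^{jil}$. A cyclic permutation of the indices, which has order
three, then changes the sign of $P$, and so $P=0$. By compactness of the image
of $S_3(\bx)$, this path is a continuous function of $y$. It is therefore
tree-like.

For $M=\R^2$ add the forms $x^ix^jx^l\,dx^m$. Their integrals give the fourth
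level of $S_4(\bx)$ symmetrized in its first three indices. So we must show
that the linear map
\[
   \chi(e_{i_1}\cdots e_{i_n})=x^{i_1}\cdots x^{i_{n-1}}\,dx^{i_n}
\]
is injective on the Lie polynomials of degree four in $e_1,e_2$. These have
the basis $[e_i,[e_j,[e_1,e_2]]]$, $i\le j$. A homogeneous Lie polynomial $P$
of degree at least two vanishes when the letters commute, so
$\chi([e_i,P])=x^i\chi(P)$. The images of the basis are thus the independent
forms $x^ix^j(x^1dx^2-x^2dx^1)$. We conclude as before.
\QED

\ProofP{of~\ref{teo:main}}
Let $\bx$ have trivial holonomy in $M\times G$. If $p<4$, then $\bx$ is a
projection of $S_3(\bx)$. If $M=\R^2$ and $p<5$, it is a projection of
$S_4(\bx)$. In both cases it is tree-like by theorem~\ref{teo:allp}. The
converse, for all bundles, is proposition~\ref{prop:easy}. Applying this to
$\bx=\alpha\beta^{-1}$ gives $\hoopg_p=\loopg_p$.
\QED

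The proof uses only a finite-dimensional space of connections. For $p<4$ it
consists of the $\fs$-valued one-forms with polynomial coefficients of degree
at most two.

\ProofP{of~\ref{cor:simple}}
Call the two paths $\alpha$ and $\beta$, and take their initial point as base
point. By theorem~\ref{teo:allp} the trace of $\alpha\beta^{-1}$ is
$\psi\circ\phi$, with $\phi$ a closed path in a tree. The two halves of $\phi$
are injective and join the same two points, so they parameterize the same arc.
\QED

In~\cite{Sp} the bundle is fixed in advance. The next statement allows this.

\begin{prop}\label{prop:bundle}
Let $G$ be connected and non solvable. Assume that $p<2$, or that $p<4$ and
$G$ is simply connected. Then theorem~\ref{teo:main} holds with any principal
$G$-bundle over $M$ in place of $M\times G$.
\end{prop}

\Proof
The image $C$ of the trace has Hausdorff dimension at most $p$, and so
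covering dimension at most $\lfloor p\rfloor$ \cite[chapter VII]{HW}. The
classifying map $C\to BG$ therefore factors up to homotopy through a
polyhedron of dimension at most $\lfloor p\rfloor$. The space $BG$ is simply
connected, and it is $3$-connected when $G$ is simply connected. So the bundle
is trivial over $C$, and hence over an open neighborhood of $C$. By a
partition of unity, each connection in $M\times G$ agrees near $C$ with a
connection in the given bundle.
\QED

\section{Identities in Lie algebras}\label{sec:ident}

The counterexamples are rough loops with constant trace. It is enough to
construct them in $\R^m$, $m=\dim M$, with trivial holonomy for every
$G$-connection and with nontrivial signature. Indeed, a chart at $o$ carries
such a loop to $M$ by (R2), and every bundle is trivial near $o$. A nontrivial
signature is a nontrivial holonomy for a connection with values in a free
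nilpotent group. So the loop is not tree-like, by
proposition~\ref{prop:easy}.

Let $\fL$ be the free Lie algebra on $e_1,\ldots,e_m$, and let
$\fL'=[\fL,\fL]$. If $P\in\fL'$ is homogeneous of degree $q$, then
$t\mapsto e^{tP}$ is a $q$-rough loop $\gamma_P$ with constant trace and
signature $e^P$. By (R1) it is also a $p$-rough loop for every $p\ge q$. These
are the pure rough paths studied in~\cite{BGS}.

\begin{lem}\label{lem:pure}
For each connection $\theta$ in $\R^m\times G$ there is a homomorphism of Lie
algebras $\rho:\fL'\to\fg$ such that the holonomy of each $\gamma_P$ is
$\exp\rho(P)$.
\end{lem}

\Proof
The horizontal vector fields on $\R^m\times G$ are
$V_i=\partial_i+g\,\theta_i(x)$. The assignment $e_i\mapsto V_i$ extends to a
homomorphism $P\mapsto V_P$ on $\fL$. The fields $g\,W(x)$, with $W$ a
$\fg$-valued function, satisfy
\[
   [gW,gW']=g[W,W'],\qquad [V_i,gW]=g(\partial_iW+[\theta_i,W]),
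\]
and $[V_i,V_j]$ is a field of this form. Hence $V_P=g\,W_P(x)$ for
$P\in\fL'$, and $\rho(P)=W_P(0)$ is a homomorphism.

Apply (R4) to $\gamma_P$ with $p=q$, so that $w(s,t)=O(|t-s|)$. In a chart,
the horizontal lift satisfies $z_{t+h}-z_t=hV_P(z_t)+O(h^{1+1/q})$. It is thus
the integral curve $(0,\exp t\rho(P))$ of $V_P$.
\QED

We use two facts about free Lie algebras~\cite{Re}. By Lazard elimination, the
elements $u_j=(\ad e_1)^je_2$ freely generate a subalgebra. By the
Shirshov--Witt theorem, linearly independent elements of $\fL$ do not commute.

\ProofP{of~\ref{teo:fail}}
For the first case take the standard identity
\[
   P=\sum_{\pi}\sgn(\pi)\,(\ad u_{\pi(1)})\cdots(\ad u_{\pi(n+1)})\,u_{n+2},
\]
where $\pi$ runs over the permutations of $1,\ldots,n+1$. It is not zero,
since its expansion in the free generators $u_j$ contains the word
$u_1\cdots u_{n+2}$ with coefficient $1$. Its degree is
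$\sum_{j=1}^{n+2}(j+1)=(n+2)(n+5)/2$. For every connection, $\rho(P)$ is an
alternating multilinear expression in $n+1$ elements of the $n$-dimensional
space $\fg$, so it vanishes. Thus $\gamma_P$ has trivial holonomy, while its
signature $e^P$ is not trivial.

In the second case the Cayley--Hamilton theorem gives
$(\ad a)^3=\frac12\kappa(a,a)\ad a$ for $a\in\fg$, where $\kappa$ is the
Killing form. Let $u=[e_1,e_2]$. Let $u'=[e_1,e_3]$ if $m\ge3$, and
$u'=[e_1,u]$ if $m=2$. Put
\[
   P=[u,u'],\qquad Q=[u,[u,P]].
\]
Their degrees are $4$ and $8$ if $m\ge3$, and $5$ and $9$ if $m=2$. They are
nonzero and of different degrees, so $[P,Q]\ne0$. For every connection,
$\rho(Q)$ is a scalar multiple of $\rho(P)$. By lemma~\ref{lem:pure} the loop
$\gamma_P\gamma_Q\gamma_P^{-1}\gamma_Q^{-1}$ therefore has trivial holonomy.
Its signature is $1+[P,Q]$ plus terms of higher degree, which is not trivial.
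\QED

\end{document}
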